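\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\per}{per}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sP}{\#\mathrm{P}}
\newcommand{\Spinc}{\ensuremath{\mathrm{Spin}^c}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Hardness of Heegaard Floer and Seiberg--Witten invariants]
{Heegaard Floer homology and Seiberg--Witten invariants of Seifert
3-manifolds are \#P-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

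\begin{abstract}
We prove that computing the dimension of the Heegaard Floer homology of a closed
$3$-manifold is $\sP$-hard, already for Seifert rational homology spheres whose
invariants are written in unary. For these manifolds the Seiberg--Witten invariant
is also $\sP$-hard, and the correction term is NP-hard. The starting point is the
surgery formula of Braun and N\'emethi. At the central vertex it reduces the
Seiberg--Witten invariant to one sequence of integers, and we show how to encode
permanents in this sequence.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The Heegaard Floer group $\HF$ of a closed $3$-manifold can be computed by an
algorithm \cite{SW,LOT}, and for Seifert rational homology spheres it has an explicit
description \cite{OS,N}. These procedures list generators, of which there can be
exponentially many. However, the dimension of the group has only polynomially many
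digits, and its Euler characteristic is a determinant. This leaves the problem of
whether the dimension can be found in polynomial time. In this article we show that it
is as hard to compute as a permanent. We also prove hardness for the Seiberg--Witten
invariant and for the correction term. We first introduce some notation (the details
are in \S\ref{S3}).

Let $\Gamma$ be a star-shaped plumbing graph. Its central vertex $v$ has Euler number
$-b$, and its $\nu\ge3$ legs have Seifert invariants $(\alpha_i,\omega_i)$, where
$0<\omega_i<\alpha_i$ are coprime. We assume that
\[
 e:=b-\sum_i \omega_i/\alpha_i>0 .
\]
Then $\Gamma$ is negative definite, and the associated plumbed $3$-manifold $\Sigma$
is a rational homology sphere. We call $\Gamma$ \emph{simple} if every $\omega_i$ is
$1$, that is, if every leg is a single vertex.

As an input of an algorithm, $\Gamma$ is always written in \emph{unary}, so its size is
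$b+\sum_i\alpha_i$. A \Spinc{} structure $\sigma$ of $\Sigma$ is given by a
characteristic element of the dual plumbing lattice. We write $\sw_\sigma(\Sigma)$
for the Seiberg--Witten invariant, with the conventions of \cite{BN}, and
$d(\Sigma,\sigma)$ for the correction term. The group $\HF(\Sigma)$ is the sum over
all \Spinc{} structures, with coefficients in any fixed field.

\begin{theorem}\label{MAIN}\mbox{}
\begin{enumerate}[(a)]
\item Computing $\dim\HF(\Sigma)$ from $\Gamma$ is $\sP$-complete.
\item Computing $\sw_\sigma(\Sigma)$ from $\Gamma$ and $\sigma$ is $\sP$-hard, even
for simple graphs.
\item Deciding whether $d(\Sigma,\sigma)\ge r$, given $\Gamma$, $\sigma$ and a
rational number $r$, is NP-hard, even for simple graphs.
\end{enumerate}
\end{theorem}

In (a) and (b), hardness refers to polynomial-time Turing reductions. In both cases
three values of the invariant determine the permanent of a given $0/1$ matrix.

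\begin{remark}
The most closely related classical invariants are easy. The Euler characteristic of
$\HF(\Sigma)$ is $e\prod_i\alpha_i$. The sum of $\sw_\sigma(\Sigma)$ over all $\sigma$
is the Casson--Walker invariant, which can be read from the intersection matrix and
its inverse \cite[\S\S3.2, 3.4]{BN}. In particular, (a) cannot be obtained by passing
to the Euler characteristic.
\end{remark}

\begin{remark}
Our manifolds have many singular fibres and large first homology. We make no claim
about integral homology spheres, or about knot Floer homology of knots in $S^3$.
\end{remark}

The proof starts from the idea of Braun and N\'emethi \cite{BN}: after a vertex is
deleted, the normalized Seiberg--Witten invariant is additive up to the polynomial part
of a rational function in one variable. If the central vertex of a simple graph is
deleted, the remaining pieces contribute nothing. So all the difficulty lies in the
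sequence $\Delta$ which gives the coefficients of that function. By work of N\'emethi
\cite{N}, the same sequence governs the Floer homology.

Each of the three invariants reads a different feature of $\Delta$. A second difference
of $\sw$ counts its zeros, $d$ gives the minimum of its partial sums, and $\dim\HF$
counts its sign changes. These formulas are proved in \S\ref{S4}. In \S\ref{S5} we use
the first two to prove (b) and (c). Part (a) needs a different construction, because
there all \Spinc{} structures contribute at once. It is given in \S\ref{S6}.

Other ways of presenting the manifold are discussed in \S\ref{S2}, and \S\ref{S8}
illustrates the formulas.

\section{Application in computational topology.}\label{S2}

\subsection{Earlier work}

Many invariants of low-dimensional topology are known to be $\sP$-hard. Examples are
the Jones polynomial \cite{JVW}, certain Turaev--Viro invariants \cite{BMS}, and the
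number of homomorphisms from the fundamental group to a fixed non-abelian finite simple
group \cite{KS}. The hardness of the Jones polynomial passes to Khovanov homology
through the Euler characteristic. On the other hand, each Turaev--Viro invariant can be
computed in polynomial time on triangulations whose dual graphs have bounded treewidth
\cite{BMS}.

For Heegaard Floer homology, the closest earlier results are algorithms. Besides
\cite{SW,LOT,OS,N}, there are the lattice point description for Seifert homology spheres
by Can and Karakurt \cite{CK}, and the bordered methods for graph manifolds by Hanselman
and Watson \cite{H,HW}. We know of no earlier hardness result for any of the three
invariants in Theorem (\ref{MAIN}).

Three devices in our reductions are borrowed. Encoding variables by residues modulo
primes goes back to Stockmeyer and Meyer \cite{SM}. Numerical matchings with one special
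item and several dummy items are used by Garey and Johnson \cite{GJ}. Forcing a
placement by the tightness of a sum is familiar from scheduling, see e.g.\ \cite{YHL}.

\subsection{Application}

Since the graphs are written in unary, the lower bounds carry over to the usual
presentations of $3$-manifolds.

\begin{corollary}\label{COR}\mbox{}
\begin{enumerate}
\item Computing $\dim\HF$ of a closed oriented $3$-manifold from a triangulation is
$\sP$-hard. This remains true when the treewidth of the dual graph is bounded by a
suitable absolute constant.
\item Computing $\dim\HF$ of the double branched cover of a link from a diagram is
$\sP$-hard, even for pretzel links.
\item Both statements also hold for the dimension of the framed instanton homology
$I^\#$ over $\mathbb C$.
\item Parts (b) and (c) of Theorem (\ref{MAIN}) hold for rational homology spheres given
by blackboard-framed surgery diagrams.
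\end{enumerate}
\end{corollary}

Thus Floer homology, unlike the Turaev--Viro invariants, stays hard at bounded
treewidth. The corollary is proved in \S\ref{S7}.

\section{Preliminaries and notations.}\label{S3}

\subsection{States and the sequence $\Delta$}

Set $X:=\prod_i\{0,\dots,\alpha_i-1\}$. A \emph{state} is an element $s=(a;x)$ of
$\Z\times X$, and we call $x$ its \emph{phase}. The group $\Z$ acts on the states by
$s_l:=(a(l);x(l))$, where
\begin{equation}\label{act}
 a(l):=a+bl+\sum_i\Big\lfloor\frac{x_i-l\omega_i}{\alpha_i}\Big\rfloor ,\qquad
 x_i(l):=(x_i-l\omega_i)\bmod\alpha_i .
\end{equation}
The number $q(s):=a+\sum_i x_i/\alpha_i$ satisfies $q(s_l)=q(s)+le$, so the action is
free. To a state we attach two functions on $\Z$:
\[
 \Delta(l):=1+a(l);\qquad\quad \tau(0):=0,\quad \tau(l+1)-\tau(l):=\Delta(l).
\]
The difference $\Delta(l)-el$ is periodic. The increments of $\Delta$ depend only on the
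phase:
\begin{equation}\label{incr}
 w_x(l):=\Delta(l+1)-\Delta(l)=b-\#\{i: x_i(l)<\omega_i\}.
\end{equation}
The sequence $w_x$ is periodic with mean $e$, and $w_x(l+1)=w_{x(1)}(l)$.

We write $y_+=\max(y,0)$ and $y_-=\max(-y,0)$. We say that a \emph{sign change} of a
sequence starts at $l$ if the term at $l$ is non-zero and the next non-zero term has the
opposite sign.

\subsection{\texorpdfstring{\Spinc{}}{Spin-c} structures of simple graphs}\label{simple}

Let $L$ be the plumbing lattice, with basis $\{E_u\}$. Let $L'\supset L$ be its dual,
with basis $\{E_u^*\}$ such that $(E^*_u,E_{u'})=\delta_{uu'}$. Set
$H:=L'/L=H_1(\Sigma;\Z)$. The canonical \Spinc{} structure $\widetilde\sigma_{can}$ of
the plumbed $4$-manifold satisfies $(c_1(\widetilde\sigma_{can}),E_u)=E_u^2+2$. For
$\ell\in L'$, the structure $\ell*\widetilde\sigma_{can}$ has Chern class
$c_1(\widetilde\sigma_{can})+2\ell$, and its restriction to $\Sigma$ depends only on
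$[\ell]\in H$.

Assume that $\Gamma$ is simple. Then $E_i=E_v^*-\alpha_iE_i^*$ and
$E_v=\sum_iE_i^*-bE_v^*$. It follows that
\begin{equation}\label{prod}
 (E_v^*,E_v^*)=-1/e,\qquad (E_i^*,E_v^*)=-1/(e\alpha_i).
\end{equation}
Moreover $|H|=Ae$, where $A:=\prod_i\alpha_i$.

To a state $s$ we associate $\ell_s:=aE_v^*+\sum_ix_iE_i^*$. These elements form a
system of representatives of $L'$ modulo the span of the $E_i$, and
\begin{equation}\label{move}
 \ell_{s_l}=\ell_s-lE_v-\sum_i\Big\lceil\frac{l-x_i}{\alpha_i}\Big\rceil E_i .
\end{equation}
Hence two states have the same class in $H$ exactly when they lie in one orbit. We write
$c_s$ for the Chern class of $\ell_s*\widetilde\sigma_{can}$, and $\sigma_s$ for the
restriction of this structure to $\Sigma$. We abbreviate
$\sw(s):=\sw_{\sigma_s}(\Sigma)$.

\subsection{The surgery formula}

For this subsection, let $\Gamma$ be any negative definite plumbing tree and let $v$ be
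any vertex. Let $\delta_u$ be the degree of the vertex $u$, and set
$k_u:=-|H|(E^*_u,E^*_v)$. For $h\in H$ define
\[
 \cH_h(t):=\frac1{|H|}\sum_{\rho\in\operatorname{Hom}(H,\mathbb C^*)}\rho(h)^{-1}
 \prod_u\big(1-\rho([E_u^*])\,t^{k_u}\big)^{\delta_u-2}.
\]
Let $\cH_h^{pol}$ be the polynomial for which $\cH_h-\cH_h^{pol}$ has negative degree.
For a \Spinc{} structure $\widetilde\sigma$ of the plumbing, with restriction $\sigma$
to the boundary, set
\[
 \mathfrak n(\Gamma,\widetilde\sigma):=\sw_\sigma(\Sigma)+
 \frac{c_1(\widetilde\sigma)^2+\#\{\text{vertices of }\Gamma\}}8 .
\]

\begin{theorem}[{\cite[Theorem 1.0.1]{BN}}]\label{BN}
Let $\widetilde\sigma=\ell*\widetilde\sigma_{can}$ with $-1<(\ell,E_v^*)\le0$. Let
$\Gamma_i$ be the components of $\Gamma\setminus v$, and let $\widetilde\sigma_i$ be the
restrictions of $\widetilde\sigma$. Then
\[
 \mathfrak n(\Gamma,\widetilde\sigma)=-\cH^{pol}_{[\ell]}(1)
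 +\sum_i\mathfrak n(\Gamma_i,\widetilde\sigma_i).
\]
\end{theorem}

\subsection{Heegaard Floer homology}\label{floer}

We return to star-shaped graphs and quote two results.

The first is due to N\'emethi \cite[\S\S3, 8, 9, 11]{N}. The \Spinc{} structures of
$\Sigma$ correspond bijectively to the states with $\Delta(0)>0$ and $\Delta(l)\le0$ for
all $l<0$. For such a state, let $k$ be the number of local minima of $\tau$ on $l\ge0$,
a plateau being counted once. Then the corresponding summand of $HF^+(-\Sigma)$ is the
direct sum of one tower $\Z[U,U^{-1}]/U\Z[U]$ and $k-1$ modules of the form
$\Z[U]/(U^j)$ with $j\ge1$.

The second is due to Ozsv\'ath and Szab\'o \cite[Corollary 1.5]{OS}. For a simple graph
it says that
\begin{equation}\label{dOS}
 d(\Sigma,\sigma_s)=\max_{y\in L}\frac{(c_s-2y)^2+\nu+1}4 .
\end{equation}

\subsection{Hard problems}

Computing the permanent of a $0/1$ matrix is $\sP$-complete \cite{V}. We may assume that
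the matrix has size $N\ge3$ and has no zero row or column. Deciding whether a graph is
$3$-colourable is NP-complete \cite{GJ}, and we may assume that the graph has at least
three vertices.

\section{Identities about the sequence \texorpdfstring{$\Delta$}{Delta}.}\label{S4}

\subsection{The correction term and the Seiberg--Witten invariant}

Throughout this subsection $\Gamma$ is simple. Formulas (\ref{dform}) and
(\ref{swform}) below are versions of formulas in \cite[\S11]{N}. We need them for an
arbitrary starting state, so we include proofs.

\begin{lemma}\label{Ld}
For every state $s$ and every $l\in\Z$ one has $c_{s_l}^2=c_s^2-8\tau(l)$. Moreover,
\begin{equation}\label{dform}
 d(\Sigma,\sigma_s)=\frac{c_s^2+\nu+1}4-2\min_{l\in\Z}\tau(l).
\end{equation}
\end{lemma}

\begin{proof}
For $y=lE_v+\sum_iy_iE_i$, expanding the square gives $(c_s-2y)^2=c_s^2-8\chi(y)$, where
\[
 \chi(y)=(1+a)l+b\binom l2+\sum_i\Big((1+x_i-l)y_i+\alpha_i\binom{y_i}2\Big).
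\]
When $y_i$ is raised by one, the $i$th summand grows by $1+x_i-l+\alpha_iy_i$. Hence
$y_i^*=\lceil(l-x_i)/\alpha_i\rceil$ minimizes this summand, both for $l$ and for $l+1$.

So the minimum of $\chi$ with $l$ fixed grows by $1+a+bl-\sum_iy_i^*=\Delta(l)$ when $l$
is replaced by $l+1$. This minimum vanishes for $l=0$, so it equals $\tau(l)$. The first
claim now follows from (\ref{move}), and the second from (\ref{dOS}).
\end{proof}

\begin{lemma}\label{Lsw}
For every state $s$,
\begin{equation}\label{swform}
 \sw(s)=-\frac{c_s^2+\nu+1}8-\sum_{l\ge0}\Delta(l)_--\sum_{l<0}\Delta(l)_+ .
\end{equation}
\end{lemma}

\begin{proof}
Replace $s$ by $s_1$. By Lemma (\ref{Ld}), the first term on the right grows by
$\Delta(0)$. The other two terms together grow by
$\Delta(0)_--\Delta(0)_+=-\Delta(0)$. So both sides depend only on the orbit, and we may
assume that $0\le q<e$, where $q=q(s)$.

By (\ref{prod}) we have $(\ell_s,E_v^*)=-q/e$, so Theorem (\ref{BN}) applies. For $l<0$
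we have $a(l)\le q+le<0$, so the last sum in (\ref{swform}) vanishes.

The $i$th component of $\Gamma\setminus v$ is a single vertex, carrying the structure
$x_iE^**\widetilde\sigma_{can}$. Theorem (\ref{BN}) applies to this graph too, since
$(x_iE^*,E^*)=-x_i/\alpha_i$. Its rational function is
$t^{x_i}\sum_{j\ge0}(x_i+1+j\alpha_i)t^{j\alpha_i}$, which has negative degree because
$x_i<\alpha_i$. Hence $\mathfrak n(\Gamma_i,\widetilde\sigma_i)=0$.

It remains to find $\cH^{pol}_{[\ell_s]}$. We have $k_v=A$, $k_i=A/\alpha_i$ and
$\alpha_i[E_i^*]=[E_v^*]$. Therefore
\[
 \frac{(1-\rho([E^*_v])t^A)^{\nu-2}}{\prod_i(1-\rho([E_i^*])t^{A/\alpha_i})}
 =\sum_{s'=(a';x')}(1+a')_+\,\rho([\ell_{s'}])\,t^{Aq(s')} .
\]
Averaging over $\rho$ selects the orbit of $s$ (compare \cite[Theorem 3.1]{NN}). With
$T=t^{Ae}$ we get
\[
 \cH_{[\ell_s]}(t)=t^{Aq}\sum_{l\ge0}\Delta(l)_+T^l
 =t^{Aq}\sum_{l\ge0}\Delta(l)_-T^l+t^{Aq}\sum_{l\ge0}\Delta(l)T^l .
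\]
The first summand on the right is a polynomial. Since $\Delta$ is linear plus periodic,
$\sum_{l\geq0}\Delta(l)T^l$ has negative degree in $T$. As $Aq<Ae$, the second summand
has negative degree in $t$. Thus $\cH^{pol}_{[\ell_s]}(1)=\sum_{l\ge0}\Delta(l)_-$.
\end{proof}

\begin{corollary}\label{Czero}
For $s=(a;x)$ set $s^\pm:=(a\pm1;x)$. Then
\begin{equation}\label{zeros}
 \sw(s^+)-2\sw(s)+\sw(s^-)=\frac1e-\#\{l\in\Z:\Delta(l)=0\}.
\end{equation}
\end{corollary}

\begin{proof}
Passing to $s^\pm$ changes $c_s$ by $\pm2E_v^*$ and changes $\Delta$ by $\pm1$. By
(\ref{prod}), the second difference of $c_s^2$ is $-8/e$. On the integers, each of the
functions $y_+$ and $y_-$ has second difference $1$ at $y=0$, and $0$ elsewhere.
\end{proof}

\subsection{The dimension of $\HF$}

Now $\Gamma$ is any star-shaped graph as in \S\ref{S1}. Let $V$ be the number of phases
$x\in X$ such that a sign change of $w_x$ starts at $0$.

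\begin{lemma}\label{Lhf}
One has
\begin{equation}\label{hfform}
 \dim\HF(\Sigma)=\sum_{x\in X}|w_x(0)|-V .
\end{equation}
Moreover, $\dim\HF(\Sigma)$ is a $\sP$ function of $\Gamma$.
\end{lemma}

\begin{proof}
Along any orbit, $\Delta(l)\to\pm\infty$ as $l\to\pm\infty$. So each orbit contains
exactly one of the states of \S\ref{floer}. For this state, $\Delta$ has $2k-1$ sign
changes on $\Z$.

On the corresponding summand of $HF^+$, the map $U$ has a kernel of dimension $k$ and a
cokernel of dimension $k-1$. So the summand of $\HF$ has dimension $2k-1$. Reversing the
orientation does not change this dimension. Hence $\dim\HF(\Sigma)$ is the number of
states for which a sign change of $\Delta$ starts at $0$.

Fix $x$, and let $D=\Delta(0)=1+a$ run over $\Z$. A sign change of $\Delta$ starts at $0$
in exactly two cases.
\begin{itemize}
\item $D(D+w_x(0))<0$. This holds for $(|w_x(0)|-1)_+$ values of $D$.
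\item $D=-w_x(0)\ne0$, and the next non-zero term of $w_x$ has the same sign as
$w_x(0)$.
\end{itemize}
So a phase with $w_x(0)=0$ contributes nothing. Any other phase contributes
$|w_x(0)|-1$ if a sign change of $w_x$ starts at $0$, and $|w_x(0)|$ if not. This proves
(\ref{hfform}).

The sequence $w_x$ is a sum of sequences with periods $\alpha_i$. So it satisfies a
linear recurrence of order $\sum_i\alpha_i$. Its mean is not zero, so it cannot vanish at
$\sum_i\alpha_i$ consecutive places. Therefore the two cases above can be tested in
polynomial time. They imply $|D|\le b+\nu$, so the states being counted have polynomial
size.
\end{proof}

\section{Counting formulas. Proof of Theorem (\ref{MAIN}).}\label{S5}

Together with the last assertion of Lemma (\ref{Lhf}), the next proposition proves the
theorem.

\begin{proposition}\label{PROP}
Let $M$ be a $0/1$ matrix of size $N\ge3$ without zero rows or columns. Let $G$ be a
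graph with at least three vertices. The following can be constructed in polynomial time.
\begin{enumerate}[(a)]
\item From $M$: three star-shaped graphs, with manifolds $\Sigma_0,\Sigma_1,\Sigma_2$,
and an integer $\kappa>0$, such that
\begin{equation}\label{A}
 \dim\HF(\Sigma_0)-2\dim\HF(\Sigma_1)+\dim\HF(\Sigma_2)=\kappa\cdot\per M .
\end{equation}
\item From $M$: a simple graph and a state $s$ such that
\begin{equation}\label{B}
 \sw(s^+)-2\sw(s)+\sw(s^-)=1/e-\per M .
\end{equation}
\item From $G$: a simple graph, a state $s$ and a rational number $r$ such that
\begin{equation}\label{C}
 d(\Sigma,\sigma_s)\ge r\iff G\text{ is $3$-colourable}.
\end{equation}
\end{enumerate}
\end{proposition}

We postpone (\ref{A}) to \S\ref{S6}. The other two parts rest on the following lemma.
Its first half makes $e$ exponentially small, and its second half adds periodic terms to
$\Delta$. Here $\{y\}$ denotes the fractional part of $y$.

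\begin{lemma}\label{Lprog}\mbox{}
\begin{enumerate}
\item Let $n_1,\dots,n_N\ge2$ be pairwise coprime, with product $\Pi$, and let $o>0$ be
coprime to $\Pi$. Define $0<m_u<n_u$ by $m_u\Pi/n_u\equiv-o\pmod{n_u}$. Then
$b:=o/\Pi+\sum_um_u/n_u$ is an integer. The simple graph with this $b$, and with $m_u$
legs $(n_u,1)$ for each $u$, has $e=o/\Pi$. Its state $(-1;0)$ has the sequence
\[
 \Delta_0(l)=\frac{ol}\Pi-\sum_um_u\{-l/n_u\}.
\]
\item Suppose that a simple graph and a state are given. Let $f\colon\Z\to\Z$ have period
$\alpha\ge2$, and let $C=2\max|f|$. By adding $C\alpha$ legs $(\alpha,1)$, raising $b$ by
$C$ and raising $a$ by $f(0)$, one can replace $\Delta$ by $\Delta+f$ without changing
$e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The integer $o+\sum_um_u\Pi/n_u$ is divisible by every $n_u$, so $b$ is an integer.
The rest is (\ref{act}).

(2) For each $j\in\{0,\dots,\alpha-1\}$, add $C+f(j)-f(j+1)$ legs with phase $j$. These
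numbers are non-negative and sum to $C\alpha$, so $e$ is unchanged. By (\ref{incr}), the
increment of $\Delta$ at $l$ grows by $f(l+1)-f(l)$. Also $\Delta(0)$ grows by $f(0)$.
\end{proof}

\begin{proof}[Proof of (\ref{B})]
Index the rows of $M$ by $1,\dots,N$ and its columns by $0,\dots,N-1$. Choose distinct
primes $p_1,\dots,p_N\ge N$ and a further prime $o>N^2$, all of polynomial size. Set
$P=\prod_up_u$. We call the following congruences \emph{forbidden}:
\begin{itemize}
\item $l\equiv j\pmod{p_u}$, for each $0\le j<p_u$ which is not a column with
$M_{uj}=1$;
\item $l\equiv j\pmod{p_up_{u'}}$, for each $u<u'$ and each $0\le j<N$.
\end{itemize}
Let $g(l)$ be the number of forbidden congruences that $l$ satisfies. There is at most
one for each modulus, so $0\le g(l)\le N^2<o$. By the Chinese remainder theorem, $g$
vanishes on exactly $\per M$ residue classes modulo $P$.

Apply Lemma (\ref{Lprog})(1) with $n_u=p_u$. Let $\bar p_u$ be an inverse of $p_u$ modulo
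$o$, and let $f_u(l)\in\{0,\dots,o-1\}$ be the residue of
$\bar p_um_u\cdot((-l)\bmod p_u)$. Then $f_u$ has period $p_u$. Multiplying the formula
for $\Delta_0$ by $P$ and reducing modulo $o$ gives
\[
 \Delta_0+\sum_uf_u\equiv0\pmod o .
\]
Next apply Lemma (\ref{Lprog})(2) to each $f_u$, and to the indicator function of each
forbidden congruence. The result is a simple graph of polynomial size, and a state with
$\Delta=\Delta_0+\sum_uf_u+g$. Thus
\[
 \Delta(l)\equiv g(l)\pmod o,\qquad \Delta(l+P)=\Delta(l)+o .
\]
A residue class modulo $P$ therefore contains exactly one zero of $\Delta$ if $g$
vanishes on it, and no zero otherwise. Now use (\ref{zeros}).
\end{proof}

\begin{proof}[Proof of (\ref{C})]
Assign distinct primes $p_u\ge3$ of polynomial size to the vertices of $G$, and set
$P=\prod_up_u$. This time we forbid $l\equiv j\pmod{p_u}$ for $3\le j<p_u$. For every
edge $uu'$ we also forbid $l\equiv j\pmod{p_up_{u'}}$ for $j=0,1,2$. Again let $g(l)$
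count the forbidden congruences that $l$ satisfies. Then $g$ has period $P$, and it has a
zero if and only if $G$ is $3$-colourable.

Apply Lemma (\ref{Lprog})(1) with $n_u=p_u^2$ and $o=1$. The function $m_u\{-l/n_u\}$ has
period $n_u$ and mean $m_u(n_u-1)/(2n_u)$. After the mean is subtracted, its partial sums
are bounded by $m_un_u$. So the function $\tau_0$ belonging to $\Delta_0$ satisfies
$|\tau_0-Q|\le B$, where
\[
 Q(l):=\frac{l(l-1)}{2P^2}-l\sum_u\frac{m_u(n_u-1)}{2n_u},\qquad B:=\sum_um_un_u .
\]
Set $K=2B+2$, which is of polynomial size. For the indicator function $\varphi$ of each
forbidden congruence, apply Lemma (\ref{Lprog})(2) to
$f(l)=K(\varphi(l+1)-\varphi(l))$. We obtain a simple graph of polynomial size, and a
state $s$ with
\[
 \tau(l)=\tau_0(l)+Kg(l)-Kg(0).
\]
Let $Q_*$ be the minimum of $Q$ on the real line, and set $\mu=Q_*-Kg(0)+B+1$.

If $g$ has a zero, then it has one within distance $P$ of the point where $Q$ is minimal.
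There $Q\le Q_*+1$, so $\min\tau\le\mu$. If $g$ has no zero, then
$\min\tau\ge Q_*-B+K-Kg(0)>\mu$. By (\ref{dform}), the number
$r=(c_s^2+\nu+1)/4-2\mu$ satisfies (\ref{C}). It is computable in polynomial time.
\end{proof}

\section{Proof of (\ref{A}).}\label{S6}

In (\ref{hfform}) every phase occurs, so we cannot prescribe the phases as we did in
\S\ref{S5}. Instead, we arrange that a long run of zeros in $w_x$ is possible only for
phases which solve a matching problem. We then count these runs with the help of one
additional leg.

\subsection{Three Seifert manifolds}\label{data}

Suppose that we are given integers $R\ge12$ and $n\ge2$, together with \emph{items}
$r_1,\dots,r_{2n}$ and \emph{targets} $\beta_1,\dots,\beta_n$. We assume that all items
and targets are multiples of $3$, and that
\begin{equation}\label{cond}
 \tfrac34R\le r_j\le R-2,\qquad \beta_i\ge\tfrac32R,\qquad \sum_jr_j=\sum_i\beta_i .
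\end{equation}
Set $\alpha_j:=R+1+r_j$, so that $\alpha_j\le2R-1$. For $m\in\{2R,2R+1,2R+2\}$, let
$\Sigma(m)$ be the Seifert manifold with $b=2n$ and with the legs
\[
 (\alpha_j,\alpha_j-1)\quad(1\le j\le2n),\qquad(\beta_i,1)\quad(1\le i\le n),\qquad(m,1).
\]
Its graph is negative definite, because
\[
 e=\sum_j\frac1{\alpha_j}-\sum_i\frac1{\beta_i}-\frac1m
 >\frac nR-\frac{2n}{3R}-\frac1{2R}>0 .
\]

By (\ref{incr}), the sequences of increments of $\Sigma(m)$ have the form $w-\one_S$,
where
\[
 w=\sum_j\one_{A_j}-\sum_i\one_{B_i}.
\]
Here $A_j$, $B_i$ and $S$ are residue classes modulo $\alpha_j$, $\beta_i$ and $m$,
respectively. The phases correspond bijectively to the choices of these classes.

We call a choice of all the $A_j$ and $B_i$ a \emph{configuration}. Let $Z$ be the number
of configurations for which $w$ vanishes on $[-R,R]$. All intervals in this section are
intervals of integers.

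\subsection{Long runs of zeros}

A \emph{solution} consists of an ordered pair $(\rho_i,\rho_i')$ of positive integers
with sum $\beta_i$ for each $i$, and a sign $\epsilon_j$ for each $j$. We require that
the multisets $\{\epsilon_jr_j\}_j$ and $\{-\rho_i,\rho_i'\}_i$ are equal.

\begin{lemma}\label{Lrun}\mbox{}
\begin{enumerate}
\item If $w$ vanishes at $2R-1$ consecutive places, then the next three terms on either
side are non-negative and have sum $n$.
\item $w$ never vanishes at $2R+2$ consecutive places.
\item $Z$ is the number of solutions.
\end{enumerate}
\end{lemma}

\begin{proof}
After a translation, suppose that $w=0$ on $J=[-R+1,R-1]$. Each of the $2n$ classes $A_j$
meets $J$, because $\alpha_j\le|J|$. Each of the $n$ classes $B_i$ meets $J$ at most
twice. Since $w=0$ on $J$, the two kinds of points agree as multisets. Hence each $A_j$
meets $J$ in exactly one point $u_j$, and each $B_i$ meets $J$ in exactly two points.
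Moreover, we can divide the indices $j$ into $n$ pairs $(j,k)$, one for each $i$, so that
$B_i\cap J=\{u_j,u_k\}$ and $u_k-u_j=\beta_i$.

The points $u_j\pm\alpha_j$ lie outside $J$. Hence $|u_j|\le\alpha_j-R=r_j+1$, and so
$\beta_i\le r_j+r_k+2$. Divisibility by $3$ improves this to $\beta_i\le r_j+r_k$. By the
last condition in (\ref{cond}), equality holds for every $i$. Therefore
\[
 u_j=-r_j+\delta_i,\qquad u_k=r_k+\delta_i\qquad\text{for some }\delta_i\in\{-1,0,1\}.
\]

The first point of $A_j$ to the right of $J$ is $R+1+\delta_i$. The first points of $A_k$
and of $B_i$ to the right of $J$ are larger than $R+2$. Symmetrically, $A_k$ contains
$-R-1+\delta_i$, while $A_j$ and $B_i$ do not meet $[-R-2,-R]$. This proves (1).

It also shows that $w$ vanishes at both $R$ and $-R$ if and only if every $\delta_i$ is
$0$. In that case $w(\pm(R+1))=n$, which proves (2).

Thus a configuration counted by $Z$ determines a solution, by reading off the points of
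its classes in $[-R,R]$. Conversely, a solution determines the classes
$A_j\ni\epsilon_jr_j$ and $B_i\ni-\rho_i$. By (\ref{cond}), these meet $[-R,R]$ exactly
in $\{\epsilon_jr_j\}$ and in $\{-\rho_i,\rho_i'\}$, so $w$ vanishes there. The two
constructions are inverse to each other, which proves (3).
\end{proof}

\subsection{The effect of the last leg}

\begin{lemma}\label{Lsecond}
$\dim\HF(\Sigma(2R))-2\dim\HF(\Sigma(2R+1))+\dim\HF(\Sigma(2R+2))=2Z$.
\end{lemma}

\begin{proof}
We use (\ref{hfform}). For $\Sigma(m)$, its first term is the sum of
$(m-1)|w(0)|+|w(0)-1|$ over all configurations. This is an affine function of $m$. It
remains to study the second term, which we denote by $V(m)$.

Fix a configuration. The sequence $w$ is periodic with positive mean. Let $\gamma(u)$ be
the change in the number of its sign changes when the single term $w(u)$ is lowered by
one. This is counted in a long interval around $u$ with non-zero end terms. The function
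$\gamma$ is periodic and does not depend on $m$.

Now fix $S$ as well, and lower $w$ at all points of $S$. Call $u$ a \emph{barrier} if
$u\notin S$ and $w(u)\neq0$, or if $u\in S$ and $w(u)\ge2$. At a barrier, $w$ and
$w-\one_S$ have the same non-zero sign. Barriers exist: between two consecutive points of
$S$, either $w$ has a non-zero term or Lemma (\ref{Lrun})(1) applies.

We count the sign changes separately between consecutive barriers. A barrier $u\in S$ has
$\gamma(u)=0$. If there is no point of $S$ strictly between two consecutive barriers,
then the count does not change. If there is exactly one such point $u$, then the count
changes by $\gamma(u)$.

Suppose that there are at least two. Then they include some $u$ and $u+m$, and $w$
vanishes at the $m-1\ge2R-1$ places between these. By Lemma (\ref{Lrun})(1), and because
$n\ge2$, the following hold.
\begin{itemize}
\item The terms $w(u)$ and $w(u+m)$ belong to $\{0,1\}$.
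\item The left barrier is $u-1$ or $u-2$, and the right barrier is $u+m+1$ or $u+m+2$.
\item The sequence $w$ is positive at both barriers, and non-negative between them.
\end{itemize}
So there are exactly two points of $S$ between these barriers, and $w$ has no sign change
there. Lowering $w$ at one or both of the two points creates two sign changes if some
lowered term is zero, and none otherwise. Hence the count changes by
\[
 \gamma(u)+\gamma(u+m)-2\cdot\one\big[\,w=0\text{ on }[u,u+m]\,\big].
\]
Conversely, if $u\in S$ and $w=0$ on $[u,u+m]$, then no barrier lies in $[u,u+m]$. So
every such $u$ is accounted for in the last case.

Translation permutes the phases. So $V(m)$ is the sum, over all phases, of the number of
sign changes per unit length. Each integer $u$ lies in exactly one of the $m$ classes
$S$. Summing first over $S$ and then over the configurations, we find
\[
 V(m)=mV_0+V_1-2Z_m .
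\]
Here $V_0$ is the sum of the densities of sign changes of the sequences $w$, and $V_1$ is
the sum of the means of the functions $\gamma$. Neither depends on $m$. The number $Z_m$
counts the configurations with $w=0$ on $[0,m]$.

We have $Z_{2R}=Z$ by translation, and $Z_{2R+1}=Z_{2R+2}=0$ by Lemma (\ref{Lrun})(2).
The claim follows.
\end{proof}

\subsection{Encoding the permanent}

Consider the bipartite graph of $M$. Number its vertices $1,\dots,2N$, with the rows
first, and number its edges $1,\dots,\eta$. Set $z_k:=6N(\eta+2+k)$. We first define
unscaled items and targets.
\begin{itemize}
\item A row $u$ gives one \emph{special} item $3u$, and $\deg u-1$ \emph{dummy} items
$3u+1$.
\item A column $u$ gives one special item $3u+1$, and $\deg u-1$ dummy items $3u$.
\item An edge $k$ gives the two items $z_k$ and $z_k+1$.
\item An edge $k$ together with one of its ends $u$ gives the target
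$t_{k,u}:=z_k+3u+1$.
\end{itemize}
There are $n=2\eta$ targets and $2n$ items. Both the items and the targets add up to
$3\sum_uu\deg u+2\sum_kz_k+2\eta$.

Set $T=z_\eta+2$ and $R=12T$. Replace each item $y$ by $9T+3y$, and each target $t$ by
$18T+3t$. The new numbers are of polynomial size and satisfy all the assumptions of
\S\ref{data}. The scaling does not affect which pairs of items add up to which targets,
so we count the solutions using the unscaled values.

The sum of two vertex items is at most $12N+2$, which is less than every target. The sum
of two edge items is at least $2z_1$, which is more than every target. A mixed sum has
the form $z_{k'}+3u'+\theta$ with $\theta\in\{0,1,2\}$. If it equals $t_{k,u}$, then
reduction modulo $3$ gives $\theta=1$. Then $|u-u'|<2N$ forces $k'=k$ and $u'=u$. So the
target $t_{k,u}$ can only be written as
\[
 (z_k+1)+3u\qquad\text{or}\qquad z_k+(3u+1).
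\]

In a solution, the two targets of an edge use its two edge items, one each. Hence they
use either the special items of both ends, or dummy items at both ends. Each vertex has
exactly one special item, so the edges of the first kind form a perfect matching. Every
perfect matching arises in this way.

Fix the matching. It remains to order the pair of values in each target, and to choose
the signs $\epsilon_j$. Edge items and special items have values which occur only once,
so their signs are determined by the orderings. The remaining choices are independent for
different vertices.

Let $u$ be a vertex, and put $h=\deg u-1$. The target which uses the special item of $u$
can be ordered in $2$ ways. Suppose that the dummy value comes first in exactly $j$ of
the other $h$ targets of $u$. These targets can be chosen in $\binom hj$ ways, and the
$j$ dummy items with negative sign can be chosen in $\binom hj$ ways. Since
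$\sum_j\binom hj^2=\binom{2h}h$, Lemma (\ref{Lrun})(3) gives
\[
 Z=\per M\cdot\prod_{u=1}^{2N}2\binom{2\deg u-2}{\deg u-1}.
\]
By Lemma (\ref{Lsecond}), the identity (\ref{A}) holds for $\Sigma_i=\Sigma(2R+i)$, with
$\kappa$ equal to twice this product over $u$. This completes the proof of Proposition
(\ref{PROP}) and of Theorem (\ref{MAIN}). \qed

\section{Proof of Corollary (\ref{COR}).}\label{S7}

(1) Fix a triangulation of the product of a pair of pants with a circle, in which each
boundary torus has two triangles and contains a fibre as an edge. Glue $\nu-1$ copies in
a row, matching the fibres. Then $\Sigma$ is obtained by filling the $\nu+1$ remaining
boundary tori with layered solid tori. The slopes have polynomial size, so the numbers of
layers do too.

The dual graph is a row of blocks of bounded size, with a chain attached at each filled
torus. Hence its treewidth is bounded. This is the standard construction; see \cite{HS},
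where treewidth two is achieved. It runs in polynomial time, so Theorem (\ref{MAIN})(a)
applies.

(2) Blowing up once and then blowing down the $(-2)$-vertices replaces a leg
$(\alpha_j,\alpha_j-1)$ by a single vertex with Euler number $+\alpha_j$. It also raises
the central Euler number by one. Thus $\Sigma(m)$ is the plumbing on a star with central
Euler number $0$ and with leaves $\alpha_j$, $-\beta_i$, $-m$. Up to orientation, this is
the double branched cover of the pretzel link with these parameters. The standard diagram
of that link has $\sum_j\alpha_j+\sum_i\beta_i+m$ crossings.

(3) Negative definite star-shaped graphs are almost rational. For the boundaries of
almost rational plumbings, $\dim I^\#=\dim\HF$ over $\mathbb C$ by \cite{ABDS}.

(4) A simple graph describes surgery on an unknot together with $\nu$ of its meridians.
This link has a blackboard-framed diagram with $O(b+\sum_i\alpha_i)$ crossings, and the
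characteristic element $c_s$ specifies the \Spinc{} structure. \qed

\section{Examples}\label{S8}

\subsection{$\Sigma(2,3,7)$}

Here $b=1$, and the legs are $(2,1)$, $(3,1)$ and $(7,1)$. The $42$ phases give the
translates of
\[
 w=1-\one_{2\Z}-\one_{3\Z}-\one_{7\Z}.
\]
In one period, $w$ equals $1$ twelve times, $-1$ nine times, and $-2$ once. The negative
terms occur at $0,6,12,14,18,21,24,28,30,36$. Each of them lies between two positive
terms once the zeros are omitted, so $V=20$. Formula (\ref{hfform}) gives the known value
$\dim\HF=23-20=3$.

\subsection{A second difference of $\sw$}

Take $b=1$ and three legs $(5,1)$, so that $e=2/5$ and $|H|=50$. For $s=(0;0)$ the values
$\Delta(0),\dots,\Delta(4)$ are $1,-1,0,1,2$, and $\Delta(l+5)=\Delta(l)+2$. Hence
$\Delta$ has two zeros, and the right hand side of (\ref{zeros}) is $1/2$. The class
$[E_v^*]$ has order $2$, so $\sigma_{s^+}=\sigma_{s^-}$. We conclude that
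$\sw(s^+)-\sw(s)=1/4$.

This agrees with the Fourier formula for the Reidemeister--Turaev torsion
\cite[\S3.4]{BN}. That formula expresses the same difference as
\[
 \frac2{50}\sum_{\xi_i^5=-1,\ \xi_1\xi_2\xi_3=-1}
 \frac2{(1-\xi_1)(1-\xi_2)(1-\xi_3)}=\frac2{50}\cdot\frac{25}4 .
\]

\end{document}
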